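\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\Capw}{\operatorname{Cap}_\omega}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1: #2}\par\nobreak\smallskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Uniqueness sets in weighted $\ell^2$-spaces via a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergqvist, Limani and Malman recently extended theorems of Beurling and of
Ahlfors--Beurling to weighted $\ell^2$-spaces on the circle. We deduce both
extensions, for all doubling weights, from one elementary construction: a
random walk which turns a distribution into a positive measure on its support.
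No potential theory is used. We also give direct proofs of their two theorems
on unilateral Fourier decay.
\end{abstract}
\maketitle

\section{Background}

\subsection{Small exceptional sets}
Given a positive sequence $\omega$, let $\ell^2(\omega)$ be the space of
distributions $S$ on the circle $\T=\mathbb{R}/\Z$ with
\[
\|S\|_\omega^2:=\sum_{n\in\Z}|\wh S(n)|^2\,\omega(|n|)<\infty .
\]
The $\omega$-capacity of a set $A\subseteq\T$ is
\[
\Capw(A):=\sup\{\|\mu\|_\omega^{-2}:\ \mu\text{ is a probability measure and }
\supp\mu\subseteq A\}.
\]
For $\omega(n)=(1+n)^{-\alpha}$ with $0<\alpha\le1$, Beurling \cite{B} proved
that the support of a non-zero element of $\ell^2(\omega)$ has positive
capacity; see also \cite[Chapter III, Th\'eor\`eme V]{KS}. The analogous
passage from distributions to measures fails in $\ell^p$ for $p>2$, as Lev and
Olevskii showed \cite{LO}. For a one-sided version of Beurling's theorem in
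terms of dimension, see \cite{KO}.

\subsection{Large exceptional sets}
The dual of $\ell^2(\omega)$ is $\ell^2(\Omega)$, where $\Omega=1/\omega$. For
$\Omega(n)=1+n$, Ahlfors and Beurling \cite{AB} showed that a compact set
supports no non-zero function in $\ell^2(\Omega)$ precisely when its removal
does not lower the capacity of any arc; see also Hedberg \cite{H}. Khrushchev
\cite{K} found that such a set may still support a non-zero measure whose
positive frequencies are square summable against $\Omega$.

\subsection{General weights}
Bergqvist, Limani and Malman \cite{BLM} extended these results to moment
sequences
\begin{equation}\label{moment}
\omega(n)=\int_0^1(1-t)^nW(t)\,dt
\end{equation}
of integrable weights $W\ge0$. They assume that $W$ is continuously
differentiable, that $(C_1)$ it is monotone, that $(C_2)$
$\int_0^1W(t)\,dt/t=\infty$, and that $(C_3)$ $W(t)\le cW(t/2)$ for some $c<2$.

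Their proofs use equilibrium measures, Frostman's theorem on equilibrium
potentials, and a Douglas formula which allows functions in $\ell^2(\Omega)$ to
be truncated. Once a Douglas formula is available, one may instead appeal to the
Dirichlet spaces of Beurling and Deny \cite{BD}. Our aim is to dispense with all
of these tools.

We call a positive sequence $\omega$ \emph{doubling} if it is non-increasing,
tends to $0$, and satisfies
\begin{equation}\label{doubling}
\omega(n)\le b\,\omega(2n),\qquad n\ge1,
\end{equation}
for some constant $b$. Every sequence in \cite{BLM} is doubling. Indeed,
$(C_3)$ and the inequality $1-2s\le(1-s)^2$ give
\[
\omega(n)\le c\int_0^1(1-t)^nW(t/2)\,dt
=2c\int_0^{1/2}(1-2s)^nW(s)\,ds\le 2c\,\omega(2n).
\]

\section{Main results}

\subsection{Supporting sets and capacity}
Our first two theorems contain Theorems 2.1 and 2.5 of \cite{BLM}, respectively.

\begin{thm}\label{T1}
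Let $\omega$ be doubling. If a compact set $E\subseteq\T$ supports a non-zero
distribution in $\ell^2(\omega)$, then it supports a probability measure in
$\ell^2(\omega)$.
\end{thm}

\begin{thm}\label{T2}
Let $\omega$ be doubling and $\Omega=1/\omega$. For a compact set
$E\subseteq\T$, the following are equivalent:
\begin{enumerate}
\item[(i)] $E$ supports no non-zero function in $\ell^2(\Omega)$;
\item[(ii)] $\Capw(I\setminus E)=\Capw(I)$ for every arc $I$;
\item[(iii)] $\Capw(\T\setminus E)=\Capw(\T)$.
\end{enumerate}
\end{thm}

Doubling sequences go beyond the range of Douglas formulas. Such a formula
forces $\Omega(kn)\lesssim k^2\Omega(n)$, because $\sin^2kt\le k^2\sin^2t$. This
fails for a doubling sequence which alternates between long constant stretches
and longer and longer stretches of decay like $n^{-3}$.

Both theorems come from Proposition \ref{P}. Its proof is a continuous relative
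of the familiar proof of Frostman's lemma in which mass flows down a dyadic tree
(see \cite[Chapter 3]{BP}), and each step of the walk is modelled on Doob's
$h$-transform. For Frostman-type lemmas for signed measures, see \cite{D}.

\subsection{Unilateral Fourier decay}
The next two results have separate proofs and are not needed for the first two.
They contain Theorems 2.2 and 2.6 of \cite{BLM}. In the first, none of
$(C_1)$--$(C_3)$ is required.

\begin{thm}\label{T3}
Let $\omega$ be given by \eqref{moment}, where $0\le W\in L^1(0,1)$ is non-zero.
If $\mu$ is a non-zero complex measure with
$\sum_{n>0}|\wh\mu(n)|^2\omega(n)<\infty$, then $\supp\mu$ supports a
probability measure in $\ell^2(\omega)$.
\end{thm}

\begin{thm}\label{T4}
Let $\Omega$ be positive and non-decreasing, with
$\sup_{n>1}\Omega(n)/\log n=\infty$. There is a compact set $E\subset\T$ of
positive Lebesgue measure such that:
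\begin{enumerate}
\item[(i)] $E$ supports no non-zero measure in $\ell^2(\Omega)$;
\item[(ii)] $E$ supports a non-zero measure $\mu$ with $\wh\mu(n)=O(n^{-M})$ as
$n\to+\infty$, for every $M>0$.
\end{enumerate}
\end{thm}

We do not revisit Theorems 2.3 and 2.4 of \cite{BLM}, on cyclic vectors and
approximation.

\subsection{Notation and organization}
Section \ref{S3} constructs the random walk and proves Theorem \ref{T1}. Section
\ref{S4} deduces Theorem \ref{T2}, and Section \ref{S5} treats the unilateral
results.

We put $e_n(x)=e^{2\pi inx}$. For $x\in\T$, the distance from $x$ to $0$ is
$|x|$. Arcs have positive length. We write $A\lesssim B$ if $A\le CB$ for a
constant $C$.

\section{Supporting sets for distributions}\label{S3}

\subsection{A refinable approximate identity}
For $k\ge0$, let $a_k=2^k1_{\{|x|\le2^{-k-1}\}}$ be the uniform probability
density on an arc of length $2^{-k}$, so that
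\[
\wh a_k(n)=\frac{\sin(\pi n2^{-k})}{\pi n2^{-k}}.
\]
We use the classical infinite convolution (compare \cite[Theorem 1.3.5]{Ho})
\[
\psi_k:=a_k*a_{k+1}*a_{k+2}*\cdots .
\]
This is the law of a sum of independent variables with densities
$a_k,a_{k+1},\dots$, and it is supported in $\{|x|\le2^{-k}\}$. Keeping only the
first $p$ factors of $\wh\psi_k=\prod_{j\ge k}\wh a_j$, we get
\begin{equation}\label{decay}
|\wh\psi_k(n)|\le C_p\min(1,2^k/|n|)^p,\qquad p=1,2,\dots
\end{equation}
Thus $\psi_k$ is a smooth probability density. The reason for choosing it is the
identity $\psi_k=a_k*\psi_{k+1}$.

\subsection{From distributions to positive measures}

\begin{prop}\label{P}
Let $\omega$ be doubling, let $S\in\ell^2(\omega)$, and put $f_k=S*\psi_k$. For
each $m\ge2$ with $f_m\not\equiv0$, there is a positive measure $\mu$ supported
in $\supp S$ such that:
\begin{enumerate}
\item[(a)] $\|\mu\|_\omega\le C(\|f_m\|_2+\|S\|_\omega)$, where $C$ depends only
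on $\omega$;
\item[(b)] $\big|\wh\mu(n)-\wh{|f_m|}(n)\big|\le2\pi|n|\,2^{-m}\|f_m\|_1$ for all
$n\in\Z$.
\end{enumerate}
\end{prop}

Theorem \ref{T1} is an immediate consequence.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $S\neq0$ be the given distribution. Since $f_m\to S$, we have
$f_m\not\equiv0$ for large $m$. The measure $\mu$ lies in $\ell^2(\omega)$ by
(a), and has mass $\|f_m\|_1>0$ by (b) with $n=0$. It remains to normalize it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
By homogeneity, we may assume that $\|f_m\|_1=1$.

\step{1}{The walk.}
Since $f_k=a_k*f_{k+1}$, we have
\[
|f_k|\le q_k:=a_k*|f_{k+1}|.
\]
Let $X_m$ be a random point of $\T$ with density $|f_m|$. Given $X_k=x$, choose
$X_{k+1}$ in the arc of length $2^{-k}$ centered at $x$, with density
proportional to $|f_{k+1}|$. In other words, its density is
$y\mapsto a_k(x-y)|f_{k+1}(y)|/q_k(x)$.

We claim that $X_k$ has a density $g_k\le|f_k|$ for every $k\ge m$. If this holds
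for $k$, then $q_k(X_k)>0$ almost surely, so the next step is well defined, and
\[
g_{k+1}(y)=|f_{k+1}(y)|\int_{\{q_k>0\}}a_k(x-y)\,\frac{g_k(x)}{q_k(x)}\,dx
\le|f_{k+1}(y)|.
\]
This proves the claim.

As $|X_{k+1}-X_k|\le2^{-k-1}$, the walk converges to a point $X$ with
$|X-X_k|\le2^{-k}$. Let $\mu$ be the law of $X$. Almost surely $f_k(X_k)\ne0$,
which places $X_k$ within $2^{-k}$ of $\supp S$. Hence $\mu$ is supported in
$\supp S$. Taking expectations in
$|e_{-n}(X)-e_{-n}(X_m)|\le2\pi|n|2^{-m}$ gives (b).

\step{2}{A single scale.}
Let $k\ge m$. If $|X-x|\le2^{-k-3}$, then $|X_k-x|\le2^{1-k}$. Since
$g_k\le|f_k|$, it follows that
\[
\mu*a_{k+2}\le16\,|f_k|*a_{k-2},
\qquad\text{and so}\qquad
\|\mu*a_{k+2}\|_2\le16\|f_k\|_2 .
\]
As $\wh a_{k+2}(n)\ge2/\pi$ for $|n|\le2^{k+1}$, Parseval's identity yields
\begin{equation}\label{scale}
\sum_{|n|<2^{k+1}}|\wh\mu(n)|^2\le(8\pi)^2\|f_k\|_2^2,\qquad k\ge m.
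\end{equation}

\step{3}{Summing over the scales.}
Put $d_k=\omega(2^k)-\omega(2^{k+1})\ge0$. For $2^j\le|n|<2^{j+1}$, we have
$\omega(|n|)\le\omega(2^j)=\sum_{k\ge j}d_k$. Therefore, by \eqref{scale},
\begin{align*}
\|\mu\|_\omega^2
&\le\omega(0)\sum_{|n|<2^m}|\wh\mu(n)|^2
 +\sum_{k\ge m}d_k\sum_{|n|<2^{k+1}}|\wh\mu(n)|^2\\
&\lesssim\|f_m\|_2^2+\sum_{n\in\Z}|\wh S(n)|^2\sum_{k\ge0}d_k|\wh\psi_k(n)|^2 .
\end{align*}
To obtain (a), we check that the last inner sum is $\lesssim\omega(|n|)$. For
$n=0$ it equals $\omega(1)$. Fix $p$ with $4^p\ge2b$. If $2^j\le|n|<2^{j+1}$,
then \eqref{decay} and \eqref{doubling} bound the sum by $C_p^2$ times
\[
\sum_{k\ge j}d_k+\sum_{0\le k<j}\omega(2^k)\,4^{-p(j-k)}
\le\omega(2^j)\sum_{i\ge0}(b\,4^{-p})^i\le2b\,\omega(|n|).\qedhere
\]
\end{proof}

\section{Uniqueness sets for Dirichlet-type functions}\label{S4}

Iterating \eqref{doubling} gives
$\omega(|n+l|)\lesssim(1+|l|)^{\beta}\omega(|n|)$ for $n,l\in\Z$, where
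$\beta=\log_2b$. Consequently, multiplication by a smooth function is bounded on
$\ell^2(\omega)$ and on $\ell^2(\Omega)$. Moreover
$\omega(n)\gtrsim(1+n)^{-\beta}$, so convolution with $\psi_m$ is bounded from
$\ell^2(\omega)$ to $L^2$. By dominated convergence, small translates of
$S\in\ell^2(\omega)$, as well as $S*\psi_k$ for large $k$, are close to $S$ in
norm.

In the next proof, the new point is Step 1. The remaining steps are soft, and
the use of smooth multipliers in them follows \cite{BLM}.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\mathcal P$ be the closure in $\ell^2(\omega)$ of the non-negative functions
in $C_0^\infty(\T\setminus E)$. By convolution with $\psi_k$, it contains every
positive measure in $\ell^2(\omega)$ whose support misses $E$. A probability
measure satisfies $\|\mu\|_\omega^2=\omega(0)+\|\mu-1\|_\omega^2$. Hence
$\Capw(\T)=1/\omega(0)$, and (iii) is equivalent to $1\in\mathcal P$.

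\step{1}{\textup{(i)} implies \textup{(iii)}.}
An element of $\ell^2(\Omega)$ which annihilates $C_0^\infty(\T\setminus E)$ is
supported in $E$. So (i) says that $C_0^\infty(\T\setminus E)$ is dense in
$\ell^2(\omega)$. For each $m\ge2$, choose $S_m\in C_0^\infty(\T\setminus E)$
with
\[
\|S_m-1\|_\omega\le1,\qquad\|S_m*\psi_m-1\|_2\le1/m .
\]
Proposition \ref{P} turns $S_m$ into a measure $\mu_m\in\mathcal P$. By (a) these
measures are bounded in $\ell^2(\omega)$, and by (b) their Fourier coefficients
converge to those of $1$. Thus $\mu_m\to1$ weakly. Being closed and convex,
$\mathcal P$ is weakly closed, and so $1\in\mathcal P$.

\step{2}{\textup{(iii)} implies \textup{(i)} and \textup{(ii)}.}
Take non-negative $\phi_j\in C_0^\infty(\T\setminus E)$ tending to $1$ in
$\ell^2(\omega)$. If $f\in\ell^2(\Omega)$ is supported in $E$, then
$\wh f(n)=\lim_j\int fe_{-n}\phi_j\,dx=0$ for every $n$. This gives (i).

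Next, let $\nu\in\ell^2(\omega)$ be a probability measure supported in an arc
$I\neq\T$. Split $\nu$ by a smooth partition of unity into two positive pieces,
each vanishing near one end of $I$. Translate each piece slightly towards the
end that it avoids, and convolve with $\psi_k$ for a large $k$. This produces a
smooth probability density $\phi$ supported in $I$ and arbitrarily close to $\nu$
in $\ell^2(\omega)$. The functions $\phi\phi_j\ge0$ are supported in
$I\setminus E$ and converge to $\phi$ in $\ell^2(\omega)$, so their integrals
tend to $1$. Hence $\Capw(I\setminus E)\ge\|\phi\|_\omega^{-2}$. Letting
$\phi\to\nu$ and taking the supremum over $\nu$ gives (ii).

\step{3}{\textup{(ii)} implies \textup{(iii)}.}
As the length of a closed arc $I$ tends to $1$, its normalized indicator function
tends to $1$ in $L^2$. Therefore
$\Capw(\T\setminus E)\ge\Capw(I\setminus E)=\Capw(I)\to\Capw(\T)$.
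\end{proof}

\section{Unilateral versus bilateral Fourier decay}\label{S5}

\subsection{Small sets}
In this subsection $\T$ is viewed as the boundary of the unit disc. For a measure
$\sigma$, we write $\|\sigma\|$ for its total variation, $P\sigma$ for its Poisson
integral, and
\[
H\sigma(z)=\int_\T\frac{\zeta+z}{\zeta-z}\,d\sigma(\zeta)
=\wh\sigma(0)+2\sum_{n>0}\wh\sigma(n)z^n .
\]
If $\sigma\ge0$, then $\Re H\sigma=P\sigma$. The following weak-type estimate
belongs to Poltoratski's theory of normalized Cauchy transforms \cite{P,JL}. We
prove it directly.

\begin{lemma}\label{L}
For non-zero finite positive measures $\nu$ and $\sigma$, the open set
\[
U=\{\zeta\in\T:\ |H\sigma(r\zeta)|>|H\nu(r\zeta)|\text{ for some }0\le r<1\}
\]
satisfies $\nu(U)\le8\|\sigma\|$.
\end{lemma}

\begin{proof}
Put $A=H\nu$ and $B=H\sigma$. The function $G=(1/A+1/B)^{-1}$ has positive real
part. By Herglotz's theorem, $\Re G=P\rho$ for a positive measure $\rho$, and
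$\|\rho\|=G(0)\le\|\sigma\|$. Wherever $|B|>|A|$, we have
\[
P\rho=\frac{\Re(1/A)+\Re(1/B)}{|1/A+1/B|^2}
>\frac{\Re A/|A|^2}{4/|A|^2}=\frac{P\nu}{4}.
\]
The Poisson kernel at $r\zeta$ is a positive mixture of indicators of open arcs
centered at $\zeta$, where $\T$ counts as an arc. Hence each $\zeta\in U$ lies in
an open arc $I$ with $\nu(I)<4\rho(I)$. A compact subset of $U$ is covered by
finitely many such arcs, and in a minimal subcover no point lies in three of
them. Its $\nu$-measure is therefore at most $8\|\rho\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We may assume that $\nu=|\mu|$ is a probability measure. Trigonometric
polynomials are dense in $L^1(\nu)$, so there is one, $q$, with
$\|q\mu-\nu\|<1/256$. Write
\[
q\mu-\nu=\sigma_1-\sigma_2+i\sigma_3-i\sigma_4,
\qquad\sigma_j\ge0,\quad\|\sigma_j\|<1/256.
\]
Apply Lemma \ref{L} to each non-zero $8\sigma_j$. We obtain a compact set $K$
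with $\nu(K)>0$ such that $|H\sigma_j|\le|H\nu|/8$, for every $j$, on all radii
ending in $K$. Put $\lambda=\nu|_K$, $u=P\lambda$ and $F=H(q\mu)$. On these
radii,
\[
u\le P\nu\le|H\nu|\le2|F| .
\]
Write $u_r(\zeta)=u(r\zeta)$, and likewise $F_r$. Since $|F|$ is subharmonic,
\[
\|u_r\|_2^2=\int u(r^2\zeta)\,d\lambda(\zeta)
\le2\int|F(r^2\zeta)|\,d\lambda(\zeta)
\le2\big\||F_r|\,u_r\big\|_1\le2\|F_r\|_2\|u_r\|_2 .
\]
Thus $\|u_r\|_2^2\le4\|F_r\|_2^2$. Put $r^2=1-t$ and integrate against
$W(t)\,dt$ to get
\[
\|\lambda\|_\omega^2\le16\sum_{n\ge0}|\wh{q\mu}(n)|^2\omega(n).
\]
The sequence $\wh{q\mu}$ is a finite linear combination of shifts of $\wh\mu$.
Also $\omega(1)/\omega(0)\le\omega(n+1)/\omega(n)\le1$, because moment sequences
are log-convex. The sum is therefore finite, and $\lambda/\nu(K)$ is the required
measure.
\end{proof}

\subsection{Large sets}
The set below is of the type used in \cite{BLM,LP}. Those papers obtain the
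measure in (ii) from Khrushchev's theorem on sets of finite entropy \cite{K}. We
write it down as a product instead. The idea of cutting off an outer function
where it is very small comes from \cite{LM}.

\begin{proof}[Proof of Theorem \ref{T4}]
Fix a smooth function $0\le\chi\le1$ on $\mathbb R$, equal to $1$ on $[-1,1]$ and
to $0$ outside $(-2,2)$. Put $\chi_\delta(x)=\chi(|x|/\delta)$ for $x\in\T$.

\step{1}{One factor.}
For $A\ge1$ and $0<\delta<1/8$, let $V=H(\chi_{2\delta}\,dx)$ on $\T$, so that
$\Re V=\chi_{2\delta}$. Set
\[
g=e^{-AV},\qquad s=\chi_\delta\,g,\qquad h=g-s .
\]
These functions are smooth and bounded by $1$. Moreover, $g$ has no negative
frequencies, and $h(x)=0$ for $|x|\le\delta$. We have
$\|g-1\|_2^2\le2-2\wh g(0)\le16A\delta$ and $\|s\|_2^2\le4\delta$. Hence
\begin{equation}\label{close}
\|g-1\|_2\le6\sqrt{A\delta},\qquad\|h-1\|_2\le6\sqrt{A\delta}.
\end{equation}
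For $i\ge1$, the Cauchy--Schwarz inequality gives
$\|V^{(i)}\|_\infty\lesssim\|\chi_{2\delta}^{(i+1)}\|_2\le C_i\delta^{-2i}$.
Since $|g|=e^{-A}$ on $\supp s$, Leibniz's rule shows that
\begin{equation}\label{small}
\|s^{(i)}\|_\infty\le C_i'\,e^{-A}(A\delta^{-2})^i,\qquad i\ge0.
\end{equation}

\step{2}{The set.}
At stage $j\ge1$, take an integer $N_j\ge j+2$, and apply Step 1 with
$A_j=j\log N_j$ and $\delta_j=100^{-j}/A_j$. Let $g_j,s_j,h_j$ be the resulting
functions evaluated at $2N_jx$, and put $p_j=h_1\cdots h_{j-1}s_j$. With the
earlier stages fixed, \eqref{small} gives
$\|p_j^{(i)}\|_\infty=O(N_j^{i-j}\log^{3i}N_j)$ as $N_j\to\infty$. By the
hypothesis on $\Omega$, we can therefore choose $N_j$ so that
\begin{equation}\label{choice}
\|p_j^{(i)}\|_\infty\le2^{-j}\quad(0\le i<j),\qquad\delta_j\Omega(N_j)\ge j .
\end{equation}
Define $E=\{x\in\T:\ |2N_jx|\ge\delta_j\text{ for all }j\}$.

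\step{3}{Proof of \textup{(ii)}.}
All factors are bounded by $1$, so by \eqref{close} the products $f=\prod_jh_j$
and $G_j=\prod_{l>j}g_l$ converge in $L^2$. Furthermore, $G_j\to1$ in $L^2$ and
$\|f-1\|_2\le6\sum_j10^{-j}<1$. Thus $f\ne0$. As $f$ vanishes almost everywhere
off $E$, the set $E$ has positive measure. Telescoping the sequence
$h_1\cdots h_jG_j$ gives
\[
f=G_0-\sum_{j\ge1}p_jG_j .
\]
Each $G_j$ has no negative frequencies, and $\|G_j\|_2\le1$. For integers
$n,M\ge1$, the Cauchy--Schwarz inequality therefore yields
\[
|\wh f(-n)|\le\sum_j\Big(\sum_{l\ge n}|\wh p_j(-l)|^2\Big)^{1/2}
\le n^{-M}\sum_j\|p_j^{(M)}\|_2 .
\]
The last series converges by \eqref{choice}. Take $d\mu=\overline f\,dx$.

\step{4}{Proof of \textup{(i)}.}
A measure in $\ell^2(\Omega)$ has a density $v\in L^2$. Suppose it is supported
in $E$, and fix $k\in\Z$. Averaging $ve_{-k}$ over translations by multiples of
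$1/(2N_j)$ gives $w=\sum_l\wh v(k+2N_jl)\,e_{2N_jl}$. This function vanishes
almost everywhere on $\{|2N_jx|<\delta_j\}$, a set of measure $2\delta_j$. Once
$N_j\ge|k|$, we get
\[
2\delta_j|\wh v(k)|^2\le\|w-\wh v(k)\|_2^2
=\sum_{l\ne0}|\wh v(k+2N_jl)|^2\le\frac{\|v\|_\Omega^2}{\Omega(N_j)} .
\]
Letting $j\to\infty$ and using \eqref{choice}, we conclude that $\wh v(k)=0$.
\end{proof}

\end{document}
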